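\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\tb}{\lhd}
\newcommand{\od}{\overline{d}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\operatorname{cl}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Sober metric approach spaces valued in a quantale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the continuous integral quantales over which sobriety of metric approach spaces is equivalent to Smyth completeness. They include all value quantales, so the equivalence holds for probabilistic metric spaces. The commutative, distributive and continuous case is settled without integrality. Without continuity, no condition on the underlying lattice can characterize the equivalence.
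\end{abstract}
\begin{keyword}
Quantale \sep Smyth completeness \sep approach space \sep sober approach space \sep probabilistic metric space
\MSC[2020] 18F75 \sep 18D20 \sep 54B30 \sep 54E70
\end{keyword}
\end{frontmatter}

\section{Introduction}

Every metric space $(X,d)$ in the sense of Lawvere \cite{Lawvere} generates an approach space $\Gamma(X,d)$ in the sense of Lowen \cite{Lowen}. Sobriety of approach spaces was defined by Banaschewski, Lowen and Van Olmen \cite{BLV}, and Li and Zhang \cite{LZ} proved that $\Gamma(X,d)$ is sober precisely when $(X,d)$ is Smyth complete. Both properties still make sense if the distances are taken from a quantale $\Q$ other than $([0,\infty]^{\rm op},+)$. This setting covers fuzzy orders, Flagg's continuity spaces \cite{Flagg}, and probabilistic metric and approach spaces \cite{HR,Jager,LT}. We ask for which quantales the theorem of Li and Zhang is true.

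The extensions known to us concern the unit interval. Yu and Zhang \cite{YZ} proved the theorem for continuous t-norms. For left continuous t-norms, Lai, Zhang and Zhang \cite{LZZ} showed that the irreducible weights are those generated by forward Cauchy nets, which also yields a version of it. In the other direction, Zhang \cite{Zhang} observed that over the four-element Boolean algebra a discrete space with two points is not sober.

The approach primes of \cite{BLV} have three natural counterparts over a quantale: the literal one, the irreducible closed sets of \cite{Zhang}, and the ideals of \cite{YZ}. They lead to three kinds of sobriety, which agree over $[0,\infty]$. We treat all three, and prove the following.

(1) For each kind of sobriety, we give a necessary and sufficient condition on a continuous integral quantale, commutative or not, for sobriety to be equivalent to Smyth completeness (Theorem \ref{main}). For the literal kind, the condition is that the elements totally below the unit form a directed set whose join is the unit. In particular, the theorem of Li and Zhang holds for continuity spaces and for probabilistic metric spaces (Corollaries \ref{cd} and \ref{prob}).

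(2) For sobriety defined by ideals, the classification extends to commutative, distributive and continuous quantales that need not be integral (Theorem \ref{nonintegral}).

(3) Continuity cannot be omitted in (1), even if one allows a different condition on the lattice. There is a complete lattice carrying two commutative integral multiplications, such that the theorem is true for one and false for the other (Theorem \ref{two}).

For an arbitrary integral quantale we obtain a sufficient condition and a necessary condition, and (3) shows that neither is exact. We do not classify the non-integral quantales that fail to be commutative or distributive.

\section{Quantales, metric spaces, and approach spaces}

A \emph{quantale} $\Q$ is a complete lattice with an associative multiplication $(a,b)\mapsto ab$ that preserves joins in each variable and has a unit $k$. We always assume $k\neq\bot$. The quantale is \emph{integral} if $k$ is the top element. The unit is \emph{join-prime} if $k\leq a\vee b$ implies $k\leq a$ or $k\leq b$.

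We write $a\tb b$, and call $a$ \emph{totally below} $b$, if every set $S$ with $b\leq\bv S$ has an element above $a$. Restricting to directed sets $S$ gives the \emph{way below} relation $a\ll b$. The set $\{a\mid a\ll b\}$ is always directed, and $\Q$ is \emph{continuous} if its join is $b$ for every $b$ \cite{Gierz}. Put
\[W=\{w\in\Q\mid w\tb k\}.\]
Our first condition on $\Q$ is the part of Flagg's definition of a value quantale \cite{Flagg} that concerns the unit.
\begin{enumerate}
\item[(Q1)] $W$ is directed and $\bv W=k$.
\end{enumerate}
When (Q1) holds, $\kappa$ denotes the least infinite cardinal such that $W$ has a cofinal subset of cardinality at most $\kappa$, and $\{w_\alpha\}_{\alpha<\kappa}$ denotes a fixed cofinal family in $W$, possibly with repetitions. We then consider two more conditions, in which filtered sets are non-empty.
\begin{enumerate}
\item[(Q2)] $(\bw T)\vee a=\bw_{t\in T}(t\vee a)$ for all $a\in\Q$ and all filtered $T\subseteq\Q$ with $|T|\leq\kappa$.
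\item[(Q3)] $(\bw T)a=\bw_{t\in T}ta$ for all $a\in\Q$ and all filtered $T\subseteq\Q$ with $|T|\leq\kappa$.
\end{enumerate}

\begin{lem}\label{W}
Assume {\rm(Q1)}. Then $k$ is join-prime, and for each $w\in W$ there are $u,v\in W$ with $w\leq uu$ and $w\tb v$.
\end{lem}
\begin{proof}
If $k\leq a\vee b$, each element of $W$ is below $a$ or below $b$. Since $W$ is directed, one of $a,b$ bounds all of $W$, and so is above $k$. Directedness also gives $k=kk=\bv_{u\in W}uu$, which provides $u$. Finally, let $c=\bv\{t\mid w\nleq t\}$. Then $k\nleq c$ because $w\tb k$, so $v\nleq c$ for some $v\in W$. If $v\leq\bv S$, some $s\in S$ satisfies $s\nleq c$, hence $w\leq s$.
\end{proof}

A \emph{$\Q$-metric space}, or $\Q$-category, is a set $X$ with a map $d:X\times X\to\Q$ such that $k\leq d(x,x)$ and $d(x,y)d(y,z)\leq d(x,z)$. It is \emph{separated} if $k\leq d(x,y)\wedge d(y,x)$ implies $x=y$. Large values of $d$ mean small distances.

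A \emph{weight} of $(X,d)$ is a map $\phi:X\to\Q$ with $d(x,y)\phi(y)\leq\phi(x)$ for all $x,y$. It is \emph{inhabited} if $k\leq\bv_x\phi(x)$, and \emph{representable} if $\phi=d(-,x)$ for some $x$. Weights are closed under pointwise joins and meets, and under $\phi\mapsto\phi a$ for $a\in\Q$. If $d\leq k$ everywhere, then every constant map is a weight. For weights $\phi,\xi$, let $\od(\phi,\xi)$ be the largest $a$ with $\phi a\leq\xi$. Then $\od$ is a $\Q$-metric, and
\[k\leq\od(\phi,\xi)\iff\phi\leq\xi,\qquad \od(d(-,x),\xi)=\xi(x).\]

The \emph{metric approach space} $\Gamma(X,d)$ is the set $X$ with the point-set distance
\[\Gamma(d)(x,A)=\bv_{a\in A}d(x,a);\]
see \cite{LT} for quantale-valued approach spaces in general. Its \emph{regular functions} are the maps $\phi:X\to\Q$ with $\Gamma(d)(x,A)\bw_{a\in A}\phi(a)\leq\phi(x)$ for all $x$ and $A$. These are exactly the weights of $(X,d)$, which are also the closed sets of the Alexandroff cotopology in \cite{Zhang}. Sobriety of $\Gamma(X,d)$ can therefore be stated in terms of weights.

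\begin{defn}
A weight $\phi$ of $(X,d)$ is
\begin{enumerate}[(1)]
\item an \emph{approach prime} (cf.\ \cite{BLV}) if it is inhabited, and $\phi\leq\xi\vee\zeta$ implies $\phi\leq\xi$ or $\phi\leq\zeta$;
\item \emph{irreducible} (\cite{Zhang}) if it is inhabited and $\od(\phi,\xi\vee\zeta)=\od(\phi,\xi)\vee\od(\phi,\zeta)$;
\item an \emph{ideal} (\cite{YZ}) if $\od(\phi,\xi\vee\zeta)=\od(\phi,\xi)\vee\od(\phi,\zeta)$ and $\od(\phi,\xi a)=\od(\phi,\xi)a$.
\end{enumerate}
Here $\xi,\zeta$ range over all weights and $a$ over $\Q$. The space $\Gamma(X,d)$ is \emph{sober} (\emph{irreducible-sober}, \emph{ideal-sober}, resp.) if each approach prime (irreducible weight, ideal, resp.) equals $d(-,x)$ for exactly one $x\in X$.
\end{defn}

Representable weights are irreducible and are ideals. If $k$ is join-prime, every irreducible weight is an approach prime. If $\Q$ is integral, every ideal $\phi$ is inhabited, hence irreducible: with $r=\bv_x\phi(x)$ we have $k\leq\od(\phi,kr)=\od(\phi,k)r\leq r$. So, for an integral quantale with join-prime unit,
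\begin{equation}\label{chain}
\text{sober}\ \Longrightarrow\ \text{irreducible-sober}\ \Longrightarrow\ \text{ideal-sober}\ \Longrightarrow\ \text{separated}.
\end{equation}
The last implication holds over every quantale.

\section{Smyth completeness of $\Q$-metric spaces}

For a net $\{a_i\}$ in $\Q$, put $\liminf a_i=\bv_i\bw_{j\geq i}a_j$ and $\limsup a_i=\bw_i\bv_{j\geq i}a_j$. For a net $\{x_i\}$ in a $\Q$-metric space we write throughout
\[e_i=\bw_{l\geq j\geq i}d(x_j,x_l).\]

\begin{defn}(cf.\ \cite{Wagner,YZ})
A net $\{x_i\}$ in $(X,d)$ is \emph{forward Cauchy} if $k\leq\bv_ie_i$; it then \emph{generates} the weight $\liminf d(-,x_i)$. A net \emph{converges} to $a$, in the symmetrization of $(X,d)$, if $k\leq\liminf d(a,x_i)$ and $k\leq\liminf d(x_i,a)$. The space is \emph{Smyth complete} if it is separated and every forward Cauchy net converges.
\end{defn}

For $[0,\infty]$ and for continuous t-norms this is the notion used in \cite{LZ} and \cite{YZ}. The next lemma is essentially known \cite{FSW,LZZ,Wagner}. We give the proof because we assume neither commutativity nor integrality.

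\begin{lem}\label{net}
Let $\phi$ be generated by a forward Cauchy net $\{x_i\}$. Then $\phi$ is inhabited, and
\begin{enumerate}[(1)]
\item $\od(\phi,\xi)=\liminf\xi(x_i)=\limsup\xi(x_i)$ for every weight $\xi$;
\item $\phi=\limsup d(-,x_i)$, so every subnet given by a monotone cofinal map also generates $\phi$;
\item $\{x_i\}$ converges to $a$ if and only if $\phi=d(-,a)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j\geq i$ we have $e_i\leq\phi(x_j)$, so $\phi$ is inhabited.

(1) For $j\geq i$, $e_i\od(\phi,\xi)\leq\phi(x_j)\od(\phi,\xi)\leq\xi(x_j)$. Hence $\od(\phi,\xi)\leq\liminf\xi(x_i)$. Let $t=\limsup\xi(x_i)$. For all $x$ and $i$,
\[\Big(\bw_{j\geq i}d(x,x_j)\Big)t\leq\bv_{j\geq i}d(x,x_j)\xi(x_j)\leq\xi(x).\]
Thus $\phi t\leq\xi$, that is, $t\leq\od(\phi,\xi)$.

(2) For $j\geq i$, $d(x,x_j)e_i\leq\bw_{l\geq j}d(x,x_l)\leq\phi(x)$. So $(\limsup d(x,x_j))e_i\leq\phi(x)$, and it remains to take the join over $i$.

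(3) By (1), convergence to $a$ says that $k\leq\phi(a)$ and $k\leq\od(\phi,d(-,a))$. These inequalities mean $d(-,a)\leq\phi$ and $\phi\leq d(-,a)$.
\end{proof}

Part (2) of the following lemma is an argument of \cite{LZZ}, with the size of the net recorded.

\begin{lem}\label{generated}
Let $\phi$ be generated by a forward Cauchy net $\{x_i\}_{i\in D}$.
\begin{enumerate}[(1)]
\item If $k$ is join-prime, then $\phi$ is an approach prime.
\item If the identity in {\rm(Q2)} holds for filtered sets of cardinality at most $|D|$, then $\phi$ is irreducible.
\item If the identities in {\rm(Q2)} and {\rm(Q3)} both hold for such sets, then $\phi$ is an ideal.
\end{enumerate}
\end{lem}
\begin{proof}
Given weights $\xi,\zeta$, consider the decreasing nets $s_i=\bv_{j\geq i}\xi(x_j)$ and $t_i=\bv_{j\geq i}\zeta(x_j)$. By Lemma \ref{net}(1), the values of $\od(\phi,-)$ at $\xi$, $\zeta$, $\xi\vee\zeta$ and $\xi a$ are
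\[\bw_is_i,\qquad\bw_it_i,\qquad\bw_i(s_i\vee t_i)=\bw_{i,j}(s_i\vee t_j),\qquad\bw_is_ia.\]
This gives (2) and (3). For (1), if $k\leq s_i\vee t_j$ for all $i,j$, then either $k\leq s_i$ for all $i$ or $k\leq t_j$ for all $j$.
\end{proof}

Over $[0,\infty]$, Smyth completability can be tested on sequences \cite{KS}. The next lemma is a result of the same type.

\begin{lem}\label{small}
Assume {\rm(Q1)}. If every forward Cauchy net in $(X,d)$ with at most $\kappa$ indices converges, then every forward Cauchy net in $(X,d)$ converges.
\end{lem}
\begin{proof}
Let $\{x_i\}_{i\in D}$ be forward Cauchy.

\textbf{Step 1}. For each $w\in W$ there is $i$ such that $w\leq d(x_j,x_l)$ for all $j,l\geq i$.

If not, choose for every $i$ indices $j(i),l(i)\geq i$ with $w\nleq d(x_{j(i)},x_{l(i)})$. For each $\alpha<\kappa$ choose an index $i$ with $w_\alpha\leq e_i$. Close the set of the latter indices under $j(-)$, $l(-)$ and a choice of binary upper bounds. This gives a directed set $D'\subseteq D$ with $|D'|\leq\kappa$. The net $\{x_i\}_{i\in D'}$ is forward Cauchy, so it converges to some $a$. Take $u\in W$ with $w\leq uu$. For large $i\in D'$,
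\[w\leq uu\leq d(x_{j(i)},a)d(a,x_{l(i)})\leq d(x_{j(i)},x_{l(i)}),\]
a contradiction.

\textbf{Step 2}. Choose $i_\alpha$ with $w_\alpha\leq d(x_j,x_l)$ for all $j,l\geq i_\alpha$, and a directed set $D''\subseteq D$ with $|D''|\leq\kappa$ that contains every $i_\alpha$. The net $\{x_i\}_{i\in D''}$ is forward Cauchy, so it converges to some $a$. Given $\alpha$, pick $l\in D''$ with $l\geq i_\alpha$ and $w_\alpha\leq d(a,x_l)\wedge d(x_l,a)$. Then $w_\alpha w_\alpha\leq d(a,x_j)\wedge d(x_j,a)$ for all $j\geq i_\alpha$ in $D$. Since $\bv_\alpha w_\alpha w_\alpha=k$, the whole net converges to $a$.
\end{proof}

\section{Approach primes of $\Q$-metric spaces}

In \cite{LZ}, a forward Cauchy net is extracted from an approach prime by using the linear order of $[0,\infty]$. We use an ultrafilter instead. Recall that a set belongs to an ultrafilter $\CU$ as soon as it meets every member of $\CU$.

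\begin{lem}\label{ultra}
Let $\phi\neq\bot$ be a weight such that, for all weights $\xi,\zeta$, $\phi\leq\xi\vee\zeta$ implies $\phi\leq\xi$ or $\phi\leq\zeta$. Then there is an ultrafilter $\CU$ on $X$ such that $\phi=\bv_{a\in A}d(-,a)\phi(a)$ for all $A\in\CU$.
\end{lem}
\begin{proof}
Put $\phi_A=\bv_{a\in A}d(-,a)\phi(a)$. Then $\phi_\emptyset=\bot$, $\phi_X=\phi$ and $\phi_{A\cup B}=\phi_A\vee\phi_B$. So $\{A\mid\phi_A\neq\phi\}$ is a proper ideal of the Boolean algebra $2^X$. Take an ultrafilter disjoint from it.
\end{proof}

The passage from a filter to a net in the next proof adapts a device from the theory of quasi-uniform spaces; compare \cite{Sunderhauf}.

\begin{lem}\label{filter}
Assume {\rm(Q1)}. Let $\CU$ be an ultrafilter on $(X,d)$ with the following property: for all $w\in W$ and $B\in\CU$ there is $b\in B$ such that $w\leq\Gamma(d)(b,A)$ for every $A\in\CU$. Then some forward Cauchy net is eventually in each member of $\CU$. The tails of such a net belong to $\CU$.
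\end{lem}
\begin{proof}
For $w\in W$, put
\[N_w(x)=\{y\mid w\leq d(x,y)\},\qquad K_w=\{x\mid N_w(x)\in\CU\}.\]
Take $v\in W$ with $w\tb v$. Each $B\in\CU$ contains a point $b$ with $v\leq\bv_{a\in A}d(b,a)$ for all $A\in\CU$. Then $N_w(b)$ meets every $A\in\CU$, so $b\in K_w$. Hence $K_w$ meets every $B\in\CU$, and $K_w\in\CU$.

For a finite subset $F$ of $\CU\times W$, let $A_F\in\CU$ be the intersection of its first coordinates and $v_F\in W$ the join of its second coordinates. By induction on $|F|$, choose
\[x_F\in A_F\cap K_{v_F}\cap\bigcap_{G\subsetneq F}N_{v_G}(x_G).\]
This is possible because the right side is a finite intersection of members of $\CU$. Order the indices by inclusion. If $F\subseteq G\subseteq H$, then $v_F\leq v_G\leq d(x_G,x_H)$. So the net $\{x_F\}$ is forward Cauchy. It is eventually in each member of $\CU$, and therefore each of its tails meets every member of $\CU$.
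\end{proof}

\begin{thm}\label{primes}
Let $\Q$ be an integral quantale satisfying {\rm(Q1)}. The approach primes of a $\Q$-metric space are exactly the weights generated by forward Cauchy nets.
\end{thm}
\begin{proof}
Such weights are approach primes by Lemmas \ref{W} and \ref{generated}(1). Conversely, let $\phi$ be an approach prime, and take $\CU$ as in Lemma \ref{ultra}. By integrality, for all $A,B\in\CU$,
\[\phi\leq\Gamma(d)(-,A),\qquad k=\bv_{x\in X}\phi(x)\leq\bv_{b\in B}\phi(b).\]
By the second inequality, $\{b\mid w\leq\phi(b)\}\in\CU$ for each $w\in W$. By the first, every $b$ in this set satisfies $w\leq\Gamma(d)(b,A)$ for all $A\in\CU$. So Lemma \ref{filter} provides a forward Cauchy net $\{x_i\}$. Let $\psi$ be the weight it generates.

For each $w\in W$ we have $w\leq\phi(x_i)$ eventually. Thus $\od(\psi,\phi)=k$ by Lemma \ref{net}(1), and $\psi\leq\phi$. The tails of the net belong to $\CU$, so $\phi\leq\limsup d(-,x_i)=\psi$ by Lemma \ref{net}(2).
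\end{proof}

\section{Sober metric approach spaces over integral quantales}

The necessity of our conditions comes from two test spaces. The first generalizes the Boolean example of \cite{Zhang}. Neither construction needs integrality.

\begin{lem}\label{test1}
Suppose that $S\subseteq\Q$ has join $k$ and that no net in $S$ has limit inferior $k$. Then some Smyth complete $\Q$-metric space has an inhabited ideal that is not representable.
\end{lem}
\begin{proof}
Every element of $S$ is strictly below $k$. Let $X=S\times S$, with projections $\phi,\psi:X\to S$. Put $d(p,p)=k$, and $d(p,q)=\phi(p)\psi(q)$ for $p\neq q$. Since $\phi,\psi\leq k$, the map $d$ is a $\Q$-metric and $\phi$ is an inhabited weight. Since $\phi(p)<k$ for all $p$, the space is separated and $\phi$ is not representable.

For every weight $\xi$,
\[\od(\phi,\xi)=\bv_q\psi(q)\xi(q).\]
Indeed, $\phi(p)\psi(q)\xi(q)\leq d(p,q)\xi(q)\leq\xi(p)$ gives one inequality. For the other, note that $\bv_q\psi(q)\phi(q)=k$, so $\phi a\leq\xi$ implies $a=\bv_q\psi(q)\phi(q)a\leq\bv_q\psi(q)\xi(q)$. The formula shows that $\phi$ is an ideal.

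Suppose a forward Cauchy net $\{x_i\}$ is not eventually constant. For each $j$ there is $l\geq j$ with $x_l\neq x_j$, so $e_i\leq\bw_{j\geq i}\phi(x_j)$. Then $\{\phi(x_i)\}$ is a net in $S$ with limit inferior $k$, a contradiction. Hence $(X,d)$ is Smyth complete.
\end{proof}

\begin{prop}\label{necessary}
Let $\Q$ be integral. If one of the three kinds of sobriety is equivalent to Smyth completeness for all $\Q$-metric spaces, then every subset of $\Q$ with join $k$ contains a net with limit inferior $k$.
\end{prop}
\begin{proof}
For irreducible-sobriety and ideal-sobriety, apply Lemma \ref{test1}. The lemma also applies to sobriety once we know that $k$ is join-prime. Suppose $k=a\vee b$ with $a,b<k$. An inhabited weight is below the join of the constant weights $a$ and $b$, and is below neither of them. So there are no approach primes, and every $\Gamma(X,d)$ is sober. But $\N$, with $d(n,m)=k$ for $n\leq m$ and $d(n,m)=\bot$ otherwise, is not Smyth complete.
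\end{proof}

For the second test space, assume (Q1). Let $Z$ be the set of finite subsets of $\kappa$. For $F,G\in Z$ put $w_F=\bv_{\alpha\in F}w_\alpha$ and
\[d(F,G)=\begin{cases}k,&F=G,\\ w_F,&F\subsetneq G,\\ \bot,&\text{otherwise}.\end{cases}\]
Since $w_Fw_G\leq w_F$, this is a $\Q$-metric, and it is separated.

\begin{lem}\label{test2}
The space $Z$ is not Smyth complete. Let $\phi$ be a non-representable weight of $Z$ generated by a forward Cauchy net. If $\phi$ is irreducible, then {\rm(Q2)} holds. If $\phi$ is an ideal, then {\rm(Q2)} and {\rm(Q3)} hold.
\end{lem}
\begin{proof}
The identity net of $(Z,\subseteq)$ is forward Cauchy, since $w_F\leq e_F$. It converges to no $G$, since $d(F,G)=\bot$ for $F\supsetneq G$.

Let $\{F_i\}$ generate $\phi$. Some $e_i$ differs from $\bot$, so after passing to a tail we may assume that the net is increasing. It is not eventually constant. Hence $C=\bigcup_iF_i$ is infinite, and $e_i\leq w_{F_i}$ for all $i$. The elements $w_F$ with $F\subseteq C$ finite therefore have join $k$, so they are cofinal in $W$. By the minimality of $\kappa$, $|C|=\kappa$.

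Let $T$ be filtered with $|T|\leq\kappa$. Write $T=\{t_\alpha\mid\alpha\in C\}$ and put $\xi(F)=\bw_{\alpha\in F\cap C}t_\alpha$. Each $\xi(F_i)$ is above an element of $T$, and each element of $T$ is above some $\xi(F_i)$. For every monotone $f:\Q\to\Q$, the map $f\circ\xi$ is order-reversing, hence a weight of $Z$. Lemma \ref{net}(1) gives
\[\od(\phi,f\circ\xi)=\bw_if(\xi(F_i))=\bw_{t\in T}f(t).\]
Take for $f(t)$ in turn $t$, $a$, $t\vee a$ and $ta$. Then $\od(\phi,\xi\vee a)=\od(\phi,\xi)\vee\od(\phi,a)$ becomes (Q2), and $\od(\phi,\xi a)=\od(\phi,\xi)a$ becomes (Q3).
\end{proof}

We can now prove the classification. Continuity is used only at the unit.

\begin{thm}\label{main}
Let $\Q$ be an integral quantale with $k=\bv\{w\mid w\ll k\}$, for instance a continuous one. Then Smyth completeness of $(X,d)$ is equivalent, for all $\Q$-metric spaces $(X,d)$,
\begin{enumerate}[(1)]
\item to sobriety of $\Gamma(X,d)$ if and only if $\Q$ satisfies {\rm(Q1)};
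\item to irreducible-sobriety of $\Gamma(X,d)$ if and only if $\Q$ satisfies {\rm(Q1)} and {\rm(Q2)};
\item to ideal-sobriety of $\Gamma(X,d)$ if and only if $\Q$ satisfies {\rm(Q1)}, {\rm(Q2)} and {\rm(Q3)}.
\end{enumerate}
In each case the conditions are sufficient over every integral quantale.
\end{thm}
\begin{proof}
\textbf{Sufficiency}. Part (1) follows from Theorem \ref{primes}, Lemma \ref{net}(3) and (\ref{chain}). By (\ref{chain}) again, a Smyth complete space is then sober in all three senses. Conversely, let $\Gamma(X,d)$ be irreducible-sober in case (2), or ideal-sober in case (3). Then $(X,d)$ is separated. By Lemma \ref{generated}, each forward Cauchy net with at most $\kappa$ indices generates a representable weight, and so converges. By Lemma \ref{small}, $(X,d)$ is Smyth complete.

\textbf{Necessity}. Let $w\ll k$ and $\bv S=k$. By Proposition \ref{necessary}, $S$ contains a net $\{s_i\}$ with $\bv_i\bw_{j\geq i}s_j=k$. This join is directed, so $w\leq s_i$ for some $i$. Thus $W=\{w\mid w\ll k\}$, and (Q1) holds.

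In case (2), the space $Z$ is separated and not irreducible-sober, so it has a non-representable irreducible weight. In case (3), it likewise has a non-representable ideal. In both cases this weight is an approach prime, so it is generated by a forward Cauchy net by Theorem \ref{primes}. Now apply Lemma \ref{test2}.
\end{proof}

\begin{cor}\label{cd}
For a completely distributive integral quantale $\Q$, the following are equivalent:
\begin{enumerate}[(1)]
\item Sobriety is equivalent to Smyth completeness for all $\Q$-metric spaces.
\item Irreducible-sobriety is equivalent to Smyth completeness for all $\Q$-metric spaces.
\item The unit is join-prime.
\end{enumerate}
\end{cor}
\begin{proof}
A completely distributive lattice is continuous, satisfies the identity in (Q2) for all $T$, and has $\bv W=k$ \cite{Gierz}. By Theorem \ref{main} and Lemma \ref{W}, it remains to see that (3) makes $W$ directed. Let $u,v\in W$ and $\bv S=k$. Neither $\{s\in S\mid u\nleq s\}$ nor $\{s\in S\mid v\nleq s\}$ has join $k$. By (3) these sets do not cover $S$, so $u\vee v\leq s$ for some $s\in S$.
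\end{proof}

So, among the commutative, completely distributive and integral quantales, the theorem of Li and Zhang holds exactly for Flagg's value quantales.

Let $\Delta$ be the lattice of maps $f:[0,\infty]\to[0,1]$ with $f(t)=\sup_{s<t}f(s)$ for all $t$. Equip it with any integral quantale structure, for example $(fg)(t)=\sup_{r+s\leq t}f(r)*g(s)$ for a left continuous t-norm $*$. The $\Delta$-metric spaces are the \emph{probabilistic metric spaces}, not assumed symmetric \cite{HR}.

\begin{cor}\label{prob}
For a probabilistic metric space, sobriety, irreducible-sobriety and Smyth completeness are equivalent.
\end{cor}
\begin{proof}
The lattice $\Delta$ is completely distributive \cite{HR}. Its top element is the only $f$ with $f(0+)=1$. It is join-prime, because $(f\vee g)(0+)=\max\{f(0+),g(0+)\}$.
\end{proof}

\begin{exmp}
For a left continuous t-norm on $[0,1]$, (Q1) and (Q2) hold, and (Q3) says that the t-norm is continuous. Theorem \ref{main} thus recovers the equivalences in \cite{LZ,YZ}. It also shows that ideal-sobriety differs from Smyth completeness for every left continuous t-norm that is not continuous.
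\end{exmp}

\begin{exmp}
The bound $\kappa$ in (Q2) matters. Take the frame of open sets of the cocountable topology on $\omega_1$, adjoin a new top $k$, and multiply by $\wedge$. Then $k\tb k$, so (Q1) holds with $\kappa=\omega$. Countable meets of open sets are intersections, so (Q2) holds, and (Q3) is trivial. All three kinds of sobriety are therefore equivalent to Smyth completeness.

However, the identity in (Q2) fails for $a=\omega_1\setminus\{0\}$ and $T=\{\{0\}\cup[\alpha,\omega_1)\mid\alpha<\omega_1\}$. By \cite{LZZ}, over a commutative integral quantale all weights generated by forward Cauchy nets are irreducible only if that identity holds for all filtered sets. So the equivalence can hold even though these two classes of weights differ.
\end{exmp}

\section{Sober metric approach spaces over non-integral quantales}

Approach primes and irreducible weights were designed for integral quantales, whereas the definition of an ideal does not refer to inhabitedness. So in this section we work with ideals. Let $\Q$ be commutative. For an idempotent $e$, the set $e\Q$ is a monoid with unit $e$. One new condition appears.
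\begin{enumerate}
\item[(Q4)] For each idempotent $e\geq k$, the only invertible element of the monoid $e\Q$ is $e$.
\end{enumerate}

\begin{thm}\label{nonintegral}
Let $\Q$ be a commutative quantale whose lattice is a frame with $k=\bv\{w\mid w\ll k\}$, for instance a distributive continuous lattice. The following are equivalent:
\begin{enumerate}[(1)]
\item Ideal-sobriety is equivalent to Smyth completeness for all $\Q$-metric spaces.
\item $\Q$ satisfies {\rm(Q1)--(Q4)}.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ Let $w\ll k\leq\bv S$. The set $\{k\wedge s\mid s\in S\}$ has join $k$, so by Lemma \ref{test1} it contains a net with limit inferior $k$. Hence $w\leq s$ for some $s\in S$. This proves (Q1).

Let $e\geq k$ be idempotent, and let $u,v\in e\Q$ satisfy $uv=e$. The one-point space with distance $e$ is Smyth complete, and its weights are the elements of $e\Q$. We have $\od(u,\xi)=v\xi$, since $uv\xi=\xi$ and since $ua\leq\xi$ implies $a\leq vua\leq v\xi$. So $u$ is an ideal. It must be representable, that is, $u=e$. This proves (Q4).

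The space $Z$ of Lemma \ref{test2} has a non-representable ideal $\phi$. Constant maps are weights of $Z$. With $r=\bv_F\phi(F)$ and $s=\od(\phi,k)$, we get $k\leq\od(\phi,kr)=sr\leq k$. So $r=k$ by (Q4). Thus both $d$ and $\phi$ take values in the integral quantale $\{a\in\Q\mid a\leq k\}$, which inherits (Q1), joins and non-empty meets from $\Q$. Over this quantale $\phi$ is an approach prime, because $k$ is join-prime in $\Q$. By Theorem \ref{primes} it is generated by a forward Cauchy net, and Lemma \ref{test2} gives (Q2) and (Q3).

$(2)\Rightarrow(1)$ An ideal-sober space is Smyth complete by Lemmas \ref{generated}(3), \ref{net}(3) and \ref{small}. Conversely, let $\phi$ be an ideal of a Smyth complete space $(X,d)$. Since $\od(\phi,\bot)=\od(\phi,\phi)\bot=\bot$, we have $\phi\neq\bot$. As $k$ is join-prime, Lemma \ref{ultra} applies and gives an ultrafilter $\CU$. For $A\subseteq X$ put
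\[r_A=\bv_{a\in A}\phi(a),\qquad s_A=\od(\phi,\Gamma(d)(-,A)).\]
Both are monotone in $A$. For $A\in\CU$ we have $\phi\leq\Gamma(d)(-,A)r_A$, hence $k\leq s_Ar_A$. Applying this to $A\cap B$ gives
\begin{equation}\label{sr}
k\leq s_Ar_B\qquad\text{for all }A,B\in\CU.
\end{equation}

\textbf{Step 1}. For $w\in W$ and $B\in\CU$, there is $b\in B$ with $w\leq s_A\phi(b)$ for all $A\in\CU$.

If not, choose for each $b\in B$ a set $A(b)\in\CU$ with $w\nleq s_{A(b)}\phi(b)$. By (\ref{sr}), for $A\in\CU$ and $\alpha<\kappa$ there is $b\in B$ with $w_\alpha\leq s_A\phi(b)$. So there is $B(A)\subseteq B$ with $|B(A)|\leq\kappa$ and $k\leq s_Ar_{B(A)}$. Starting from $\{X\}$, build a family $\CA\subseteq\CU$ with $|\CA|\leq\kappa$ that is closed under finite intersections and contains $A(b)$ whenever $A\in\CA$ and $b\in B(A)$. Put
\[B'=\bigcup_{A\in\CA}B(A),\qquad s=\bw_{A\in\CA}s_A.\]
Then $k\leq s_Ar_{B'}$ for all $A\in\CA$, so $k\leq sr_{B'}$ by (Q3). Hence $w\leq s\phi(b)\leq s_{A(b)}\phi(b)$ for some $b\in B'$, a contradiction.

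\textbf{Step 2}. Since $s_A\phi(b)\leq\Gamma(d)(b,A)$, Step 1 allows us to apply Lemma \ref{filter}. Let $p$ be the limit of the resulting net, and put
\[u=\od(d(-,p),\phi)=\phi(p),\qquad v=\od(\phi,d(-,p)).\]
For $w\in W$, the set $A=\{a\mid w\leq d(a,p)\wedge d(p,a)\}$ contains a tail of the net, so $A\in\CU$. We have $wr_A\leq u$. Also $\Gamma(d)(-,A)w\leq d(-,p)$, so $s_Aw\leq v$. By (\ref{sr}), $ww\leq uv$. Taking the join over $w$ shows that $e=uv$ is above $k$.

The triangle inequality for $\od$ gives $uvu\leq u$ and $vuv\leq v$. So $eu=u$, $ev=v$ and $ee=e$. By (Q4), $u=v=e\geq k$. Therefore $\phi=d(-,p)$, and $p$ is unique because $(X,d)$ is separated.
\end{proof}

\begin{exmp}
Take the usual order and multiplication, with $0\cdot\infty=0$. The quantale $\N\cup\{\infty\}$ satisfies (Q1)--(Q4). The quantale $[0,\infty]$ satisfies (Q1) but not (Q4).
\end{exmp}

\section{Sober metric approach spaces over non-continuous quantales}

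The conditions in Theorem \ref{main}(1) and (2) do not involve the multiplication. We finish by showing that no criterion of this form is valid for all integral quantales.

Call a family $K$ of subsets of $\N$ \emph{small} if its closure in the Cantor space $2^\N$ consists of finite sets. Let $Y$ be the set of pairs $(n,K)$, where $n\in\N\cup\{\infty\}$ and $K$ is a small family of subsets of $\{i\in\N\mid i\geq n\}$ with $\emptyset\in K$. We call $n$ the \emph{level} of $(n,K)$. Give $Y$ the topology with basic open sets
\[O(M,\CF)=\{(n,K)\mid n\geq M,\ K\cap\CF=\emptyset\},\]
where $M\in\N$ and $\CF$ is a finite family of non-empty finite subsets of $\N$. Then
\begin{equation}\label{closure}
\cl\{(n,K)\}=\{(m,L)\in Y\mid m\leq n,\ K\subseteq L\}.
\end{equation}
Each basic open set contains all points of sufficiently large level. In particular, the point $\varepsilon=(\infty,\{\emptyset\})$ is dense.

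Define two operations on $Y$ by
\begin{align*}
(n,K)*_1(m,L)&=(\min\{n,m\},\ K\cup L),\\
(n,K)*_2(m,L)&=(\min\{n,m\},\ \{F\cup G\mid F\in K,\ G\in L\}).
\end{align*}
The second family is small because $2^\N$ is compact and union is continuous on it. Each operation makes $Y$ a commutative monoid with unit $\varepsilon$. Both are continuous: whether a finite set $H$ belongs to the product family depends only, and monotonically, on which subsets of $H$ belong to $K$ and to $L$.

Let $\Q_\nu$, for $\nu=1,2$, be the lattice of closed subsets of $Y$ with the multiplication $CD=\cl(C*_\nu D)$. By continuity, $\cl(\cl S*_\nu\cl T)=\cl(S*_\nu T)$ for all $S,T\subseteq Y$. So $\Q_\nu$ is a commutative quantale with unit $\cl\{\varepsilon\}=Y$. It is integral, and its unit is join-prime. Binary joins are unions and meets are intersections, so the identity in (Q2) holds for all filtered sets. Since $*_1$ is idempotent, (\ref{closure}) shows that the multiplication of $\Q_1$ is intersection.

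\begin{thm}\label{two}
The commutative integral quantales $\Q_1$ and $\Q_2$ have the same underlying lattice, and:
\begin{enumerate}[(1)]
\item Over $\Q_1$, each of the three kinds of sobriety is equivalent to Smyth completeness.
\item Over $\Q_2$, some Smyth complete space is neither sober nor irreducible-sober.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The identities in (Q2) and (Q3) hold in $\Q_1$ for all filtered sets. So ideal-sober spaces are Smyth complete, by Lemmas \ref{generated}(3) and \ref{net}(3). In view of (\ref{chain}), it remains to show that each approach prime $\phi$ of a Smyth complete space $(X,d)$ is representable.

Let $\mathsf L$ be the chain $\{-1,0,1,\dots,\infty\}$ with multiplication $\min$. It satisfies (Q1) with $\kappa=\omega$. For $C\in\Q_1$ let $\lambda(C)\in\mathsf L$ be the supremum of the levels of the points of $C$. For $M\in\N$, we have $\lambda(C)\geq M$ exactly when $C$ meets $O(M,\emptyset)$. It follows that $\lambda$ preserves joins and multiplication. Moreover, $\lambda(C)=\infty$ if and only if $C=Y$. The right adjoint $\rho$ of $\lambda$ sends $n$ to the set of points of level at most $n$.

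\textbf{Step 1}. The $\mathsf L$-metric space $(X,\lambda d)$ is Smyth complete.

It is separated. By Lemma \ref{small}, it suffices to consider a forward Cauchy net in it with countably many indices. By Lemma \ref{net}, we may replace the net by a cofinal subsequence $\{z_n\}$ with $\lambda d(z_n,z_{n+1})\geq n$. By (\ref{closure}), there are points $(n,K_n)\in d(z_n,z_{n+1})$.

The family $K^N=\bigcup_{n\geq N}K_n$ is small: a set in its closure that contains a number $i$ already lies in the closure of $\bigcup_{n\leq i}K_n$. By (\ref{closure}), $(N,K^N)\in d(z_n,z_{n+1})$ for all $n\geq N$. The multiplication is intersection, so $(N,K^N)\in d(z_n,z_m)$ whenever $m\geq n\geq N$. Hence $\{z_n\}$ is forward Cauchy in $(X,d)$. It converges there, and applying $\lambda$ shows that it converges in $(X,\lambda d)$.

\textbf{Step 2}. There is $a\in X$ with $\lambda\phi=\lambda d(-,a)$.

The map $\lambda\phi$ is an inhabited weight of $(X,\lambda d)$. Let $\xi,\zeta$ be weights of this space with $\lambda\phi\leq\xi\vee\zeta$. Then $\rho\xi$ and $\rho\zeta$ are weights of $(X,d)$, and $\phi\leq\rho\xi\vee\rho\zeta$ because $\mathsf L$ is a chain. So $\lambda\phi\leq\xi$ or $\lambda\phi\leq\zeta$. Thus $\lambda\phi$ is an approach prime, and it is representable by Step 1 and Theorem \ref{main}(1).

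\textbf{Step 3}. $\phi=d(-,a)$.

Since $\lambda\phi(a)=\infty$, we have $\phi(a)=Y$, so $d(-,a)\leq\phi$. For the converse, let $x\in X$, and let $O=O(M,\CF)$ meet $\phi(x)$. As $d(x,a)$ is closed, it suffices to show that $O$ meets $d(x,a)$. Choose $N$ with $O(N,\emptyset)\subseteq O$, and put $A=\{z\mid\lambda\phi(z)\geq N\}$. Then
\[\phi\leq\Gamma(d)(-,A)\vee\rho(N).\]
The approach prime $\phi$ is not below the constant $\rho(N)$, so $\phi\leq\Gamma(d)(-,A)$. Hence there are $z\in A$ and $y\in O\cap d(x,z)$. Since $\lambda d(z,a)\geq N$, there is also $y'\in O\cap d(z,a)$. Then $y*_1y'\in O\cap d(x,a)$.

(2) Write $*$ for $*_2$. For natural numbers $n<m$ put
\[p_n=(n,\{\emptyset\}),\qquad q_{nm}=(n,\{\emptyset,[n,m)\}).\]
On $\N$ define $d(n,n)=Y$, and $d(n,m)=\cl\{q_{nm}\}$, $d(m,n)=\emptyset$ for $n<m$. For $n<m<l$ we have $q_{nm}*q_{ml}\in\cl\{q_{nl}\}$ by (\ref{closure}). So $d$ is a separated $\Q_2$-metric.

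Let $\{x_i\}$ be forward Cauchy. Some $e_i$ contains a point $(n,K)$, so the net is increasing from $i$ on. If it were unbounded, $K$ would contain $[x_i,m)$ for infinitely many $m$, and would not be small. So the net is eventually constant, and $(\N,d)$ is Smyth complete.

Put $\phi(n)=\cl\{p_n\}$. This is a weight, since $d(n,m)\subseteq\phi(n)$ for $n<m$. It is inhabited, since the points $p_n$ form a dense set. It is not representable, since it never takes the value $Y$. For every weight $\xi$,
\[\od(\phi,\xi)=\{y\in Y\mid p_n*y\in\xi(n)\text{ for all }n\}.\]
Here ``for all $n$'' may be replaced by ``for infinitely many $n$''. Indeed, suppose $p_m*y\in\xi(m)$ for infinitely many $m$, and fix $n$. For each such $m>n$,
\[q_{nm}*y=q_{nm}*p_m*y\in d(n,m)\xi(m)\subseteq\xi(n).\]
Since $q_{nm}\to p_n$ as $m\to\infty$ and $\xi(n)$ is closed, $p_n*y\in\xi(n)$. It follows that $\od(\phi,-)$ preserves binary joins. So $\phi$ is irreducible, and hence also an approach prime.
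\end{proof}

By Theorem \ref{main} and Theorem \ref{two}(2), the lattice of closed subsets of $Y$ does not satisfy (Q1). By Theorem \ref{two}(1), it does satisfy the conclusion of Proposition \ref{necessary}. So, over arbitrary integral quantales, (Q1) is not necessary for the equivalence of sobriety and Smyth completeness, and the condition in Proposition \ref{necessary} is not sufficient.

\begin{thebibliography}{99}
\bibitem{BLV} B. Banaschewski, R. Lowen, C. Van Olmen, Sober approach spaces, Topology Appl. 153 (2006) 3059--3070.
\bibitem{Flagg} R.C. Flagg, Quantales and continuity spaces, Algebra Universalis 37 (1997) 257--276.
\bibitem{FSW} R.C. Flagg, P. S\"underhauf, K.R. Wagner, A logical approach to quantitative domain theory, Topology Atlas Preprint 23, 1996.
\bibitem{Gierz} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.
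\bibitem{HR} D. Hofmann, C.D. Reis, Probabilistic metric spaces as enriched categories, Fuzzy Sets and Systems 210 (2013) 1--21.
\bibitem{Jager} G. J\"ager, Probabilistic approach spaces, Math. Bohem. 142 (2017) 277--298.
\bibitem{KS} H.P. K\"unzi, M.P. Schellekens, On the Yoneda completion of a quasi-metric space, Theoret. Comput. Sci. 278 (2002) 159--194.
\bibitem{LT} H. Lai, W. Tholen, Quantale-valued topological spaces via closure and convergence, Topology Appl. 230 (2017) 599--620.
\bibitem{LZZ} H. Lai, D. Zhang, G. Zhang, A comparative study of ideals in fuzzy orders, Fuzzy Sets and Systems 382 (2020) 1--28.
\bibitem{Lawvere} F.W. Lawvere, Metric spaces, generalized logic, and closed categories, Rend. Sem. Mat. Fis. Milano 43 (1973) 135--166.
\bibitem{LZ} W. Li, D. Zhang, Sober metric approach spaces, Topology Appl. 233 (2018) 67--88.
\bibitem{Lowen} R. Lowen, Approach spaces: a common supercategory of TOP and MET, Math. Nachr. 141 (1989) 183--226.
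\bibitem{Sunderhauf} P. S\"underhauf, Quasi-uniform completeness in terms of Cauchy nets, Acta Math. Hungar. 69 (1995) 47--54.
\bibitem{Wagner} K.R. Wagner, Liminf convergence in $\Omega$-categories, Theoret. Comput. Sci. 184 (1997) 61--104.
\bibitem{YZ} J. Yu, D. Zhang, Smyth complete real-enriched categories, arXiv:2311.18191.
\bibitem{Zhang} D. Zhang, Sobriety of quantale-valued cotopological spaces, Fuzzy Sets and Systems 350 (2018) 1--19.
\end{thebibliography}

\end{document}
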